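# Existence and rigidity of circle packings with arbitrary infinite nerve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Zhang solved the existence and moduli problems for circle packings whose nerve is generated by a finite subdivision rule, and asked for the answer for general infinite plane graphs. For every countable connected plane graph we give a necessary and sufficient combinatorial condition for existence, and another for rigidity. We assume no subdivision rule, local finiteness or bound on face sizes. We also determine exactly when the Luo–Zhang description of the Teichmüller space holds.

## 1. Introduction

Luo and Zhang [LZ, Question 1.1] ask when an infinite simple plane graph is the nerve of a circle packing, when that packing is unique, and what its Teichmüller space is.

### Previous results

For locally finite triangulations, existence follows from the ring lemma of Rodin and Sullivan [RS]. Schramm [S91] proved uniqueness when the carrier has countable complement. He and Schramm treated carriers that are countably connected circle domains [HS93] or have boundary of σ-finite length [HS94]. They classified one-ended triangulations by vertex extremal length [HS95].

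For graphs with vertices of infinite degree, the strongest result I know is the main theorem of [LZ, §1.2 and §1.4]. The graphs generated by a simple irreducible finite subdivision rule are nerves if and only if the rule is acylindrical. The Teichmüller space is then isometric to that of the external face, or is a point if there is no external face. Appendix A of [LZ] extends this to acylindrical interpolations of finitely many rules and to $\mathbb Z^2$-rules. The sequel [LZ2] obtains uniform bounds for finite graphs with faces of bounded size.

Koebe's conjecture and the rigidity of circle domains with removable boundary have recently been announced [O]; see also [N]. Those results concern conformal maps of domains rather than nerves, and we do not use them.

### Definitions

Throughout, $G$ is a countably infinite connected simple graph with vertex set $V$, drawn in the oriented sphere. Only the cyclic order of the edges at each vertex matters.

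A *packing of $G$* is a family $P=(D_v)_{v\in V}$ of closed round disks in $\widehat{\mathbb C}$ with disjoint interiors. Two disks must touch exactly when their vertices are adjacent, and the tangencies must occur in the given cyclic orders.

Let $\operatorname{Teich}(G)$ be the set of packings modulo Möbius maps. Its topology is convergence of each disk, after normalizing three tangency points. The Teichmüller distance is the infimum of $\frac12\log K$ over $K$-quasiconformal maps taking each $D_v$ to $D'_v$.

A *frame* is a finite connected induced subgraph $H\subset G$ with at least three vertices. An *exhaustion* is an increasing sequence of frames with union $G$. Let $F$ be a face of a frame $H$.

- The *corners* of $F$ are the visits of its boundary walk to vertices. They make $F$ an abstract polygon with $|F|\ge3$ corners, several of which may belong to one vertex.
- A *diagonal* is a pair of distinct non-consecutive corners. Two diagonals *cross* if their four corners are distinct and alternate.
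- An *ear* in $F$ is a finite path with both ends in $H$, possibly at the same vertex, and a nonempty set of inner vertices, all in $F$. It joins two corners. It *crosses* a diagonal $e$ if these corners form a diagonal crossing $e$.

**Definition.** A *barrier* for a diagonal $e$ is a nonnegative $m\in\ell^2(V)$ whose sum over the inner vertices of each ear crossing $e$ is at least $1$.

A *face of $G$* is a face of a frame that contains no vertex of $G$.

In a packing, each face $F$ of $H$ corresponds to an *interstice* $\Pi_F$, a component of $\widehat{\mathbb C}\setminus\bigcup_{v\in H}D_v$. It has one circular *side* $I_a$ for each corner $a$. Its marked conformal class lies in the Teichmüller space $\operatorname{Teich}(\Pi_F)\cong\mathbb R^{|F|-3}$ of $|F|$-gons.

### New results

**Theorem 1 (existence).** *$G$ has a packing if and only if every diagonal of every frame has a barrier. It suffices to check the frames of one exhaustion.*

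**Corollary 2.** *A 3-connected $G$ has a packing if and only if, for each non-adjacent pair $u,v$, some nonnegative $m\in\ell^2(V)$ has sum at least $1$ over the inner vertices of every path from $u$ to $v$.*

Fix a finite set $\mathcal F$ of faces of $G$, and consider only frames having all members of $\mathcal F$ among their faces. Call a face *settled* if it belongs to $\mathcal F$ or is a triangular face of $G$. The *residual set* $\operatorname{Res}(P)$ is the complement of all disks and all interstices of settled faces. Let
$$\Phi:\operatorname{Teich}(G)\to\prod_{F\in\mathcal F}\operatorname{Teich}(\Pi_F)$$
record conformal classes. The product carries the maximum metric.

**Theorem 3 (moduli).** *If $G$ has a packing, the following are equivalent.*

1. *$\Phi$ is injective.*
2. *$\operatorname{Res}(P)$ has area zero for every packing $P$ of $G$.*
3. *$\langle m,m'\rangle\ge1$ whenever $m,m'$ are barriers for crossing diagonals of a face $F\notin\mathcal F$ of a frame.*

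*If they hold, all packings of $G$ are quasiconformally equivalent and $\Phi$ is an isometric bijection. If they fail for every finite $\mathcal F$, then $\operatorname{Teich}(G)$ has infinite topological dimension.*

With $\mathcal F=\emptyset$, this characterizes the rigid graphs. It is a discrete analogue of the Ahlfors–Beurling theorem on sets of absolute area zero [AB]. The following consequence is easy to apply.

**Corollary 4.** *Suppose $G$ has a packing, and its non-triangular faces form a finite set $\mathcal F$. Let $(G_n)$ be an exhaustion. Suppose that every nested sequence of unsettled faces $F_n$ of $G_n$ satisfies*
$$\liminf|F_n|<\infty\qquad\text{or}\qquad{\sum}'\,1/|F_n|=\infty ,$$
*where $\sum'$ runs over those $n$ for which $F_n$ has no corner in $G_{n-1}$. Then $\Phi$ is an isometric bijection.*

Section 7 recovers the Luo–Zhang theorem as a special case. We do not address the exponential convergence rates of [LZ].

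**Methods.** We use the standard duality between lengths and cuts (compare [S93]) and the He–Schramm fixed point index. To construct packings, we add auxiliary disks to finite subgraphs while keeping countably many energies bounded. A related freedom to complete finite approximations is exploited in [O].

## 2. Preliminaries

Distances are spherical unless a coordinate has been chosen. In a packing, no point lies in three disks, and $\sum(\operatorname{diam}D_v)^2<\infty$.

The *trace* of an ear is the crosscut of $\Pi_F$ formed by two radii in each inner disk, ending at the tangency points along the ear. Crosscuts with alternating ends must meet. We use four standard facts.

**(P1)** For a packing of a frame there is $\delta>0$ such that every crosscut joining distinct non-consecutive sides of an interstice has diameter at least $\delta$. One $\delta$ works for all nearby packings of that frame. Indeed, a small crosscut lies near at most two disks. It therefore joins a side to itself, or joins the two sides of a cusp.

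**(P2)** Every finite connected simple plane graph has a packing (Koebe–Andreev–Thurston).

**(P3)** Let $h$ be an orientation-preserving homeomorphism between two circles in $\mathbb C$, without fixed points. The winding number of $h(z)-z$ about $0$ is nonnegative. It equals $1$ if one circle lies inside the other [HS93, Lemma 2.2].

**(P4)** Let $\mu$ be a Beltrami coefficient on the complement of the disks of a packing. There is a quasiconformal map $f^\mu$ of the sphere that has coefficient $\mu$ there and takes every $D_v$ to a round disk. Its coefficient on the whole sphere has norm $\|\mu\|_\infty$. Normalized to fix three tangency points, it depends continuously on $\mu$.

For (P4), spread $\mu$ by the group generated by reflections in the circles, extend by zero, and solve the Beltrami equation. The solution conjugates each reflection to an anticonformal involution fixing the image of its circle. Compare [BKM, §7].

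## 3. Existence

If $G$ has a packing, then $m(v)=\operatorname{diam}(D_v)/\delta$ is a barrier, by (P1). We prove the converse.

### 3.1 Routes

Let $e_1,e_2,\dots$ be a finite or infinite list of diagonals that includes all diagonals of the frames of some exhaustion. Say $e_j$ belongs to the face $F_j$ of $H_j$, and let $m_j$ be a barrier for it.

Choose finite sets $W_j$ with $V(H_j)\subset W_j\subset V$, and numbers $\lambda_j\in(0,1]$, such that
$$\sum_j\lambda_j\big(\|m_j\|+|W_j|^2\big)<\infty .$$
Put $M=\sum_j\lambda_jm_j\in\ell^2(V)$. Take an exhaustion $(G_n)$ with $W_j\subset V(G_n)$ for $j\le n$.

**Lemma 5.** *For each $n$ there are an integer $N\ge n$ and a finite connected simple plane graph $K_n$, containing $G_n$ as an induced subgraph, with the following structure. For each $j\le n$ there is a list of $N_j=\lceil\lambda_jN\rceil$ ears of $K_n$ in $F_j$ joining the corners of $e_j$, called routes of type $j$.*

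*Call the vertices of $K_n$ outside $G_n$ new, and put*
$$\theta_n(x)=N^{-1}\#\{\text{routes with inner vertex }x\}.$$
*Then:*

- **(a)** $\|(\theta_n-M)^+\|_{\ell^2(V(G_n))}\le1/n$.
- **(b)** *$\theta_n\le2/n$ on new vertices, and $\sup_n\|\theta_n\|_{\ell^2(V(K_n))}<\infty$.*
- **(c)** *The fraction of routes of type $j$ with a given inner vertex $v\in W_j$ is at most $m_j(v)+1/n$.*
- **(d)** *No new vertex lies in a triangular face of $G_n$.*

**Proof.** Fix $n$, and take $N$ large in terms of $n$.

*Step 1: curves.* Write $e_j=ac$, and let $B,B'$ be the two arcs of corners between $a$ and $c$. For a vertex $v$ of $G_n$ in $F_j$, let $\ell(v)$ be the least $m_j$-weight of a path of $G_n$ running in $F_j$ from $B$ to $v$. The weight counts $v$ but not the initial corner, and $\ell(v)=\infty$ if there is no such path. For $0<t\le1$ put
$$S_t=\{v:\ \ell(v)-m_j(v)<t\le\ell(v)\}.$$

On an ear from $B$ to $B'$, the last inner vertex has $\ell\ge1$, and the first inner vertex with $\ell\ge t$ lies in $S_t$. Thus $S_t\cup\{a,c\}$ separates $B$ from $B'$ in the graph drawn in the closed polygon $F_j$. By planar duality, there is an arc from $a$ to $c$ in $F_j$ whose interior meets $G_n$ only in $S_t$.

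Take one such curve for each $t=1/N_j,2/N_j,\dots,1$. Together they visit $v$ at most $N_jm_j(v)+1$ times. Do this for all $j\le n$, and put the curves in general position away from the vertices. For large $N$, the visit counts satisfy (a) and (c).

*Step 2: uncrossing.* Consider all general-position systems with $N_j$ curves joining the corners of $e_j$ in $F_j$, for each $j\le n$. Require that they meet $G_n$ only in vertices and that their visit counts satisfy (a) and (c). Choose a system minimizing the number of vertex visits plus the number $X$ of double points away from the vertices.

No curve crosses itself or repeats an inner vertex, since we could erase a loop.

Take two curves, of types $i$ and $j$, and cut them at their visits to $W_i\cup W_j$. Each has at most $|W_i|+|W_j|+1\le|W_i||W_j|$ pieces.

Suppose a piece of one and a piece of the other share two double points. Exchange the subarcs between those points, and smooth both crossings. The exchanged subarcs avoid $H_i\cup H_j$, so the curves stay in $F_i$ and $F_j$. They avoid $W_i\cup W_j$, so (c) persists. The total number of visits to each vertex is unchanged, so (a) persists. But $X$ decreases, a contradiction.

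Since $N_j\le2\lambda_jN$, we obtain
$$X\le\sum_{i,j}N_iN_j|W_i|^2|W_j|^2\le4N^2\Big(\sum_j\lambda_j|W_j|^2\Big)^2. \tag{3.1}$$

*Step 3: the graph.* Consider a subarc between consecutive vertex visits that lies in a triangular face of $G_n$. It cannot be a whole curve, because the corners of $e_j$ are distinct and non-consecutive. So it joins distinct vertices, not both in $H_j$. Replace it by the edge between them, which lies in $F_j$.

Add all other subarcs to $G_n$. Make each double point a vertex, and subdivide each resulting new edge twice. This gives a simple graph $K_n$ in which $G_n$ is induced, and (d) holds.

There are at most $5X+O_n(N)$ new vertices, each on at most two routes. For large $N$, (3.1) and (a) give (b). ∎

### 3.2 The limit

By (P2), choose a packing $P_n=(D^n_x)$ of $K_n$. Fix a path $v_0v_1v_2$ in $G$. Normalize so that
$$D^n_{v_0}=\{\operatorname{Im}z\ge1\},\qquad D^n_{v_1}=\{\operatorname{Im}z\le0\},\qquad 0\in D^n_{v_2}.$$
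Along a subsequence, $D^n_v$ converges for each $v\in V$ to a set $D_v$, which is a round disk or a point.

For a point $p$, let $Z_p$ be the set of $v$ such that $D_v$ is a nondegenerate disk containing $p$. Then $|Z_p|\le2$. A *string* is a set of consecutive inner vertices of a route.

**Lemma 6.** *Given $p$ and $R,\eta>0$, there is $r>0$ such that the following holds for all large $n$. Fewer than $\eta N$ routes contain a string that avoids $Z_p$ and whose disks together meet both $B(p,r)$ and the complement of $B(p,R)$.*

**Proof.** Use a Möbius coordinate with $p=0$. For an annulus $A=\{s\le|z|\le2s\}$ and a disk $D$, let $w(D)$ be the length of $\{|z|:z\in D\cap A\}$. The set $D\cap A$ contains a disk of diameter $w(D)$. Hence, for any packing,
$$\sum_Dw(D)^2\le12s^2. \tag{3.2}$$

By (a) and (b), there is a finite set $Y\subset V$ outside which $\theta_n\le\eta/24$ for large $n$. Decrease $R$ so that $\overline{B(0,R)}$ misses each $D_v$ with $v\in Y$ and $0\notin D_v$.

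Fix $k$. Put $s_i=4^{-i}R$ and $A_i=\{s_i\le|z|\le2s_i\}$ for $1\le i\le k$, and put $r=s_k$. For large $n$, no disk indexed by $Y\setminus Z_p$ meets any $A_i$.

Suppose at least $\eta N$ routes contain such a string. For each $A_i$ we then have
$$\eta s_i\le\sum_{x\notin Z_p}\theta_n(x)\,w(D^n_x).$$
By (3.2), the sum of $\theta_n(x)^2$ over those $x\notin Z_p$ whose disks meet $A_i$ is at least $\eta^2/12$.

A disk that also meets another $A_j$ crosses one of the two dyadic annuli adjacent to $A_i$. By (3.2) there are at most $24$ such disks, and they contribute at most $\eta^2/24$. Discarding them and summing over $i$ gives $\|\theta_n\|^2\ge k\eta^2/24$. For large $k$ this contradicts (b). ∎

**Proof of Theorem 1.** We show that $(D_v)$ is a packing of $G$.

*No disk degenerates.* Suppose some $D_v$ is a point $p$. Put
$$V_0=\{v:D_v=\{p\}\},\qquad V_1=\{v:p\notin D_v\}.$$
Then $V=V_0\sqcup Z_p\sqcup V_1$, and no edge joins $V_0$ to $V_1$. By the normalization, one of $v_0,v_1,v_2$ lies in $V_1$. Take a frame $H$ of the original exhaustion that contains $Z_p$ and meets both $V_0$ and $V_1$.

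We claim that some face of $H$ has corners in both $V_0$ and $V_1$. Every face has at least three distinct vertices, so it has a corner in one of these sets. If the claim failed, the closed faces would form two nonempty classes. Their unions would meet only in $Z_p$ and in the edge joining the vertices of $Z_p$, if there is one. But neither two points nor an arc can separate the sphere.

These two corners form a diagonal $e_j$. Every route of type $j$ has inner vertices avoiding $Z_p$, and joins a disk shrinking to $p$ to a disk staying away from $p$. There are at least $\lambda_jN$ such routes, contradicting Lemma 6.

*No extra tangency appears.* Suppose $u,v$ are non-adjacent and $D_u\cap D_v=\{p\}$. Take a frame $H$ of the original exhaustion containing both. The shortest segment $\sigma_n$ from $D^n_u$ to $D^n_v$ tends to $p$, so it eventually misses the other disks of $H$. Along a subsequence, it joins the sides of a fixed diagonal $bd$, with $b$ at $u$.

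Choose a diagonal $e_j=ac$ crossing $bd$, with $a$ next to $b$. The vertex of $a$ is neither $u$ nor $v$, so its disk stays away from $p$. The trace of every route of type $j$ touches this disk and meets $\sigma_n$. This again contradicts Lemma 6.

Tangencies pass to the limit. Distinct tangency points stay distinct, since no point lies in three disks. The cyclic orders are therefore preserved. ∎

## 4. Condition (3) implies condition (1)

Assume (3), and fix an exhaustion $(G_n)$.

**Lemma 7.** *Fix a packing and a vertex $v$. The greatest length of a side on $\partial D_v$ of an unsettled face of $G_n$ tends to zero.*

**Proof.** Otherwise König's lemma gives nested sides $I_{a_n}$ of unsettled faces, decreasing to an arc $I$ of positive length. Let $p^\pm$ be its endpoints. The open arc $I^\circ$ contains no tangency point.

Let $b_n^\pm$ be the corners next to $a_n$. Their disks converge to sets $E^\pm$. Each $E^\pm$ is either the point $p^\pm$ or a disk of the packing tangent to $D_v$ there.

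We claim that there is a path $\beta$ starting on $I^\circ$, missing $E^+\cup E^-$, and having interior outside $D_v$, which ends on $\partial D_v\setminus I$ or on another disk. There are three cases.

- If $E^+\cap E^-=\emptyset$, they are disjoint horodisks or ideal points of the hyperbolic plane $\widehat{\mathbb C}\setminus D_v$. Take a geodesic separating them.
- If $p^+=p^-$, then $v$ has one neighbor, with disk $E^+=E^-$. The complement of $D_v\cup E^+$ is connected. Take a path in it to a third disk.
- Otherwise $D_v,E^+,E^-$ are mutually tangent, and bound a triangular region with side $I$. It contains a disk, since the face of $a_n$ is unsettled. Take a path in this region to that disk.

For large $n$, follow $\beta$ until it first meets a disk of $G_n$ again. It does so on a side $I_{c_n}$ with $c_n\notin\{a_n,b_n^+,b_n^-\}$. Thus $a_nc_n$ and $b_n^-b_n^+$ are crossing diagonals.

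The trace of an ear crossing $a_nc_n$ meets $\beta$. An ear crossing $b_n^-b_n^+$ ends at $a_n$, so its trace meets $J_n=I_{a_n}\setminus I^\circ$.

Put $\varepsilon=\operatorname{dist}(\beta,\{p^+,p^-\})/5>0$. Take $n$ so large that $J_n$ is within $\varepsilon$ of $\{p^+,p^-\}$, and all disks outside $G_n$ have diameter less than $\varepsilon$.

Let $m(x)=\operatorname{diam}D_x$ if $x\notin G_n$ and $D_x$ comes within $\varepsilon$ of $\beta$, and let $m(x)=0$ otherwise. Define $m'$ in the same way from $J_n$. By (P1), large multiples of $m$ and $m'$ are barriers for the two diagonals. Their supports are disjoint, contradicting (3). ∎

Now let $P,P'$ be packings with $\Phi(P)=\Phi(P')$.

**Lemma 8.** *Let $u,v$ be non-adjacent, and normalize so that*
$$D_u=D'_u=\{|z|\le1\},\qquad D_v=\{|z|\ge R\},\qquad D'_v=\{|z|\ge R'\}.$$
*Then for every other vertex $w$ there is $c\in\mathbb C$ with $D'_w=e^cD_w$.*

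**Proof.** Take $n$ with $u,v,w\in G_n$. The annulus $\{1\le|z|\le R\}$ is divided into finitely many *pieces*: the other disks of $G_n$ and the interstices of $G_n$.

Choose an orientation-preserving homeomorphism $f$ onto $\{1\le|z|\le R'\}$ that matches corresponding pieces and sides, and is conformal on settled interstices. This is possible because $\Phi(P)=\Phi(P')$ and triangles have no moduli.

The function $g=\log(f(z)/z)$ has a continuous branch. It has bounded variation on each circle, since $f$ is monotone there. For a piece $Q$ put
$$\mathcal A(Q)=\oint_{\partial Q}\operatorname{Re}g\;d\operatorname{Im}g=\int_{\mathbb C}\operatorname{wind}(g|_{\partial Q},c)\,dA(c).$$
Since $\operatorname{Re}g$ is constant on each boundary circle of the annulus,
$$\sum_Q\mathcal A(Q)=0. \tag{4.1}$$

*Settled interstices.* Here $g$ is holomorphic, so $\mathcal A\ge0$.

*Disks.* By the argument principle, the winding number of $f(z)-e^cz$ about $0$ along $\partial D_x$ is
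$$\sum_{k\in\mathbb Z}\operatorname{wind}(g|_{\partial D_x},c+2\pi ik).$$
Thus $\mathcal A(D_x)$ is the integral, over $c\in\mathbb C/2\pi i\mathbb Z$, of the winding number in (P3) for a map $e^c\partial D_x\to\partial D'_x$. In particular $\mathcal A(D_x)\ge0$.

Suppose the lemma fails for $w$. When $e^cD_w$ and $D'_w$ are concentric, their radii differ. So they are strictly nested for an open set of $c$. Hence $\mathcal A(D_w)\ge a_0>0$, with $a_0$ independent of $n$.

*Unsettled interstices.* On $\Pi_F$, write $\log z=X+iY$ and $\log f=X'+iY'$. The integrals $\oint X\,dY$ and $\oint X'\,dY'$ are areas, so
$$\mathcal A(\Pi_F)\ge-\Big|\oint X'\,dY\Big|-\Big|\oint X\,dY'\Big|.$$
Measure lengths by $|dz|/|z|$, and let $d_x,d'_x$ be the lengths of $\partial D_x,\partial D'_x$. Both sequences lie in $\ell^2(V)$. We claim that
$$\Big|\oint_{\partial\Pi_F}X'\,dY\Big|\le\sum_{x\in V\cap F}d_xd'_x+\sum_{a\text{ corner of }F}|I_a||I'_a|. \tag{4.2}$$

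Consider the crosscuts $\sigma$ of $\Pi_F$ lying on rays $\arg z=t$. Give them the measure $\nu$ obtained by counting on each ray and integrating in $t$. Similarly, let $\nu'$ measure the crosscuts $\sigma'$ of $\Pi'_F$ lying on circles $\log|z|=s$. Discard the finitely many levels that pass through a cusp or are tangent to a side.

If $\sigma^-$ and $\sigma^+$ are the inner and outer ends of $\sigma$, then
$$\oint X'\,dY=\int\big(X'(\sigma^+)-X'(\sigma^-)\big)\,d\nu(\sigma).$$
For almost every $s$ between $X'(\sigma^-)$ and $X'(\sigma^+)$, a boundary arc from $f(\sigma^-)$ to $f(\sigma^+)$ crosses level $s$ an odd number of times. Some $\sigma'$ at that level therefore separates these two points. Call such a pair $(\sigma,\sigma')$ *linked*. The left side of (4.2) is at most the $\nu\times\nu'$ measure of the linked pairs.

Pairs having ends at a common corner have measure at most $\sum_a|I_a||I'_a|$. In every other linked pair, $\sigma$ and $\sigma'$ join the sides of crossing diagonals.

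For a diagonal $e$, let $q_e$ be the measure of the crosscuts $\sigma$ joining its sides. For $x\in V\cap F$, let $k_e(x)$ be the measure of those that also meet $D_x$, and put $k_e=0$ elsewhere. The trace of an ear crossing $e$ meets all these crosscuts. Hence $k_e/q_e$ is a barrier for $e$ whenever $q_e>0$. A ray meets a disk in a connected set, so $\sum_ek_e(x)\le d_x$.

Define $q'_e$ and $k'_e$ in the same way from $\nu'$. They have the same properties, with $d'_x$ in place of $d_x$. Condition (3) gives
$$\sum_{e\text{ crosses }e'}q_eq'_{e'}\le\sum_{e,e'}\langle k_e,k'_{e'}\rangle\le\sum_{x\in V\cap F}d_xd'_x .$$
This proves (4.2). By symmetry, the same bound holds for $\oint X\,dY'$.

Now (4.1) yields
$$\frac{a_0}2\le\sum_{x\notin G_n}d_xd'_x+\sum_{a}|I_a||I'_a|,$$
where $a$ runs over the corners of unsettled faces of $G_n$. The first sum tends to zero. In the second, the corners at $x$ contribute at most $d_xd'_x$, and their contribution tends to zero by Lemma 7. Dominated convergence gives $a_0\le0$, a contradiction. ∎

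We now show that $P$ and $P'$ have the same inversive distances, by induction on graph distance. Adjacent disks have inversive distance $1$.

Let $u,v$ be non-adjacent, and let $w$ be a neighbor of $v$ closer to $u$. Normalize as in Lemma 8. On $D_w$, the modulus $|z|$ ranges over an interval $[tR,R]$. By the lemma, on $D'_w$ it ranges over $[tR',R']$ with the same $t$. The inversive distance between $D_u$ and $D_w$ is
$$\frac{tR-1/R}{1-t},$$
which is strictly increasing in $R$. The induction hypothesis gives $R=R'$, completing the step.

Represent disks by unit spacelike vectors in $\mathbb R^{3,1}$, so that inversive distance is minus the inner product. The two packings have the same Gram matrix. The vectors of two disjoint disks have a timelike sum, with a fixed time orientation. Both spans are therefore nondegenerate, and Witt's theorem gives a Möbius or anti-Möbius map from $P$ to $P'$.

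Finally, $G$ has a vertex of degree at least three. Otherwise it is an infinite path, contrary to Lemma 7. The cyclic order at that vertex excludes an anti-Möbius map. This proves (1).

## 5. Condition (2) implies condition (3)

Assume (2). Let $m_1,m_2$ be barriers for crossing diagonals $e_1,e_2$ of a face $F\notin\mathcal F$ of $H$. We show that two independent random routes of these types share a vertex of $G$ with probability close to one.

**Setup.** Run the construction of Section 3 with a list beginning with $e_1,e_2$, and with $\lambda_1=\lambda_2=1$. Choose all the data for $j\ge3$ first, which fixes $M$. Given $\alpha>0$, choose $W_1=W_2=W$ so that
$$\|M\|_{\ell^2(V\setminus W)}\le\alpha .$$
Let $P$ be the limit packing. Use a Euclidean coordinate in which $\infty$ is interior to the limit disk of a vertex of $H$. Write $r_x$ for the radius of $\partial D^n_x$.

Choose routes of types 1 and 2 independently and uniformly. Extend each trace at both ends by a radial *stub* of length $\rho$ into the disks of $H$. Here $\rho>0$ is fixed, and is less than half of each limiting radius for $H$. Call the resulting paths $\gamma_1,\gamma_2$.

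These paths consist of *segments*, namely radii and stubs. Each segment has a *foot* on the boundary of its disk. Fix a small $\varepsilon<\rho$, and independently choose $\tau$ uniformly in $B(0,\varepsilon)$. Below, $o(1)$ refers to $n\to\infty$.

Let $\mathcal E$ be the event that the routes have no common inner vertex in $V$. By Lemma 5(a) and (c),
$$\mathbb P(\mathcal E)\ge1-\langle m_1,m_2\rangle-\alpha^2-o(1). \tag{5.1}$$
Let $\mathcal B$ be the event that a segment of $\gamma_1$ and a segment of $\gamma_2$, both in disks indexed by $W$, come within $\varepsilon$ of each other.

We will repeatedly use the following observation. If two points on segments in different disks are within $\varepsilon$ of each other, then each is within $\varepsilon$ of its foot. The two feet are then within $3\varepsilon$ of each other.

**Step 1.** We claim that
$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}\mathbb P(\mathcal E\cap\mathcal B)=0. \tag{5.2}$$

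On this event, let the segments of $\gamma_1$ and $\gamma_2$ lie in $D^n_v$ and $D^n_w$.

If $v\ne w$, these vertices are adjacent for small $\varepsilon$ and large $n$, and both feet are near the point $p$ of $D_v\cap D_w$.

If $v=w$, both segments are stubs. Their feet are within $2\varepsilon$ of each other and lie on different sides of $\Pi_F$. So they are near a tangency point $p$ of two disks of $H$.

In both cases there are finitely many possible $p$. The distance of the feet from $p$ tends uniformly to zero as $n\to\infty$ and then $\varepsilon\to0$.

Suppose $v\in H$. Each member of $Z_p$ is in $H$ or is an inner vertex of the second route. Hence the inner vertices of the first route avoid $Z_p$. Its trace starts near $p$ and has diameter at least $\delta$, by (P1). The case $w\in H$ is symmetric.

If neither vertex is in $H$, the first route avoids $w$. Follow it from the foot, away from $D^n_v$, to its end on a disk of $H$. This gives a string avoiding $Z_p$ and reaching a definite distance from $p$.

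In every case Lemma 6 applies, and (5.2) follows.

**Step 2.** Outside $\mathcal B$, the paths $\gamma_1$ and $\gamma_2+\tau$ meet.

Indeed, $\gamma_1$ and $\gamma_2$ have odd intersection number, because their traces have alternating ends. The endpoints of each path are more than $\varepsilon$ from the other path, since $\rho>\varepsilon$ and $\mathcal B$ fails. Translation by $s\tau$, for $0\le s\le1$, therefore preserves the intersection number modulo $2$.

Thus on $\mathcal E\setminus\mathcal B$ there are segments $\sigma_i\subset\gamma_i$ with $\sigma_1\cap(\sigma_2+\tau)\neq\emptyset$, of one of two kinds:

- **(i)** at least one lies in a new disk;
- **(ii)** they lie in different disks indexed by $V$, not both indexed by $W$.

For fixed segments of lengths $l$ and $l'$, the probability of such a meeting is at most $ll'/(\pi\varepsilon^2)$.

**Step 3: meetings of kind (i).** Fix $k$ with $H\subset G_k$. By Lemma 5(d), for $n\ge k$ the new vertices in $F$ lie in unsettled faces of $G_k$. The total area of the corresponding interstices in $P_n$ converges to that in $P$. As $k\to\infty$, the latter tends to the area of $\operatorname{Res}(P)$, which is zero.

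So the total area of the new disks in $\Pi_F$ tends to zero. By Lemma 5(b) and Cauchy–Schwarz, the expected length of $\gamma_i$ in new disks is at most
$$\sum_{x\text{ new, in }F}2r_x\theta_n(x)=o(1).$$
Similarly, its expected total length is bounded. By independence, kind (i) has probability $o(1)$ for fixed $\varepsilon$.

**Step 4: meetings of kind (ii).** For $x\in V(G_n)$, let $\nu_x$ be the expected counting measure of the feet of segments of $\gamma_1,\gamma_2$ in $D^n_x$. Its mass $|\nu_x|$ is at most $2\theta_n(x)$ for $x\notin H$. The masses for $x\in H$ sum to $4$.

Put $l_x=\min(r_x,\varepsilon)$. For $S\subset V$ put $\nu_S=\sum_{x\in S\cap V(G_n)}l_x\nu_x$. By the observation about feet and by independence, kind (ii) has probability at most
$$\frac2{\pi\varepsilon^2}\,(\nu_V\times\nu_{V\setminus W})\{(z,z'):|z-z'|\le3\varepsilon\}. \tag{5.3}$$

Partition the plane into squares $Q$ of side $3\varepsilon$. If $\partial D^n_x$ meets $Q$, then $D^n_x$ contains a disk of radius $l_x$ lying in the concentric square of side $7\varepsilon$. The sum of $l_x^2$ over such $x$ is therefore at most $16\varepsilon^2$. Cauchy–Schwarz gives
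$$\sum_Q\nu_S(Q)^2\le16\varepsilon^2\sum_Q\sum_{x\in S}\nu_x(Q)^2\le16\varepsilon^2\sum_{x\in S}|\nu_x|^2 .$$
Points within $3\varepsilon$ of each other lie in equal or neighboring squares. Hence (5.3) is at most
$$\frac{2\cdot9\cdot16}{\pi}\,(2\|M\|+4)(2\alpha)+o(1)\le400(\|M\|+2)\alpha+o(1).$$

**Conclusion.** Combine these estimates with (5.1) and (5.2). Letting $n\to\infty$ and then $\varepsilon\to0$ gives
$$1-\langle m_1,m_2\rangle\le\alpha^2+400(\|M\|+2)\alpha .$$
Since $M$ does not depend on $\alpha$, letting $\alpha\to0$ proves (3).

## 6. Deformations and the end of the proof of Theorem 3

**Lemma 9.** *Suppose that, in a packing $P$, the complement of the disks and of the interstices of all faces of $G$ has positive area. Then for every $k$ there is a continuous map $[0,1]^k\to\operatorname{Teich}(G)$ with totally disconnected fibers. The conformal class of every face of $G$ is constant on its image.*

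**Proof.** Let $\Sigma$ be the closure of the set of tangency points. The set $L=\Sigma\cup\bigcup D_v$ is compact and connected. We use (P4) with a family $\mu_s$, $s\in[0,1]^k$, and write $f_s=f^{\mu_s}$.

If $f_s(P)$ and $f_{s'}(P)$ are Möbius equivalent, the normalization makes them equal. Then $f_s=f_{s'}$ on $\Sigma$.

Suppose first that $\Sigma$ has positive area. Take disjoint subsets $\Sigma_1,\dots,\Sigma_k$ of positive area, and put $\mu_s=\frac12\sum s_i\mathbf 1_{\Sigma_i}$. Quasiconformal maps that agree on $\Sigma$ have the same derivative almost everywhere there. So this family is injective.

Otherwise some component $U$ of $\widehat{\mathbb C}\setminus L$ is not the interstice of a face of $G$. Let $\phi:\mathbb D\to U$ be a Riemann map. Let $T\subset\partial\mathbb D$ be the set where $\phi$ has a radial limit in $\Sigma$. We use the theorems of Lindelöf and Riesz on radial limits [P].

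We claim that $T$ is infinite. The set $\partial U\setminus\Sigma$ is a union of open circular arcs, along each of which $L$ locally coincides with one disk. Under $\phi$ these correspond to disjoint open arcs of $\partial\mathbb D$, whose endpoints lie in $T$ by Lindelöf's theorem.

If $T$ were finite, there would be finitely many of these arcs, and only finitely many other accessible points of $\partial U$. Accessible points are dense in $\partial U$, which has no isolated points. So $\partial U$ would lie in the disks of a frame. Then $U$ would be the interstice of a face of $G$, a contradiction.

Choose distinct $\xi_1,\dots,\xi_{k+3}\in T$. Choose a smooth family $h_s$ of orientation-preserving diffeomorphisms of $\overline{\mathbb D}$ such that the tuples $(h_s(\xi_i))_i$ are pairwise Möbius inequivalent. Let $\mu_s$ be the coefficient of $h_s\circ\phi^{-1}$ on $U$, and zero elsewhere.

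Suppose $f_s(P)$ is constant on a connected set $C\ni s_0$. For $s\in C$, the map $f_{s_0}^{-1}f_s$ fixes $\Sigma$ pointwise and preserves $L$. By continuity it preserves $U$. The maps
$$g_s=\phi^{-1}f_{s_0}^{-1}f_s\phi$$
are uniformly quasiconformal, so their boundary values depend continuously on $s$.

By Lindelöf's theorem, $\phi$ has the same radial limit at $g_s(\xi_i)$ as at $\xi_i$. By the Riesz theorem, this cannot hold along an arc. Hence $g_s(\xi_i)=\xi_i$ on $C$. But $h_{s_0}g_sh_s^{-1}$ is conformal, so $s=s_0$. ∎

**Proof of Theorem 3.** Assume (1). Every non-triangular face of $G$ lies in $\mathcal F$, since otherwise (P4) would change its conformal class without changing $\Phi$. Lemma 9 with $k=1$ now gives (2). Together with Sections 4 and 5, this proves the equivalence.

Given a packing and a point of $\prod_{\mathcal F}\operatorname{Teich}(\Pi_F)$, apply (P4) to the coefficients of extremal maps on these interstices. This shows that $\Phi$ is onto. When $\Phi$ is injective, it also shows that
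$$d(P,P')\le d(\Phi(P),\Phi(P')).$$
The reverse inequality follows by restricting maps to the interstices.

Finally, suppose the conditions fail for every finite $\mathcal F$. If $G$ has infinitely many non-triangular faces, deforming $k$ of them embeds a $k$-cube in $\operatorname{Teich}(G)$, for every $k$. Otherwise take $\mathcal F$ to be the set of non-triangular faces. Since (2) fails, Lemma 9 applies. A continuous map of a cube with totally disconnected fibers cannot lower dimension [HW, Theorem VI 7]. In both cases $\operatorname{Teich}(G)$ is infinite-dimensional. ∎

## 7. Consequences

**Proof of Corollary 2.** For necessity, which does not need 3-connectivity, take
$$m(x)=\operatorname{diam}(D_x)/\operatorname{dist}(D_u,D_v).$$

For sufficiency, it is enough to find, for each diagonal $bd$ of a frame $H$, an $\ell^2$ weight with sum at least $1$ on every ear joining $b$ to $d$. Finite sums of these weights are barriers.

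Let $u,v$ be the vertices of $b,d$. If they are distinct and non-adjacent, use the hypothesis.

Otherwise each such ear, closed up by the edge $uv$ if $u\ne v$, is a cycle. Both boundary walks from $b$ to $d$ visit a vertex other than $u,v$. So this cycle separates two vertices of $H-\{u,v\}$. By 3-connectivity, some finite connected subgraph of $G-\{u,v\}$ contains $H-\{u,v\}$. Every such ear meets this subgraph, so its indicator function is a suitable weight. ∎

**Example.** Join two non-adjacent vertices by infinitely many internally disjoint paths, the $k$-th having $L_k\ge1$ inner vertices. This graph has a packing if and only if $\sum1/L_k<\infty$.

Necessity follows from the first line of the preceding proof and Cauchy–Schwarz. For sufficiency, exhaust by unions of whole paths, and put weight $1/L_k$ on the inner vertices of the $k$-th path.

**Proof of Corollary 4.** We verify (2). Take any packing, with $\infty$ interior to a disk of $G_1$. Each $z\in\operatorname{Res}(P)$ determines a nested sequence of unsettled faces $F_n(z)$.

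Call a face of $G_n$ *fresh* if it has no corner in $G_{n-1}$. The isoperimetric and Cauchy–Schwarz inequalities give
$$\frac{\operatorname{area}\Pi_F}{|F|}\le\frac1{4\pi}\sum_{a\text{ corner of }F}|I_a|^2 .$$
Each vertex lies on fresh faces for at most one $n$. So the sum of the right side over all fresh faces is at most the total area of the bounded disks. Hence $\sum'1/|F_n(z)|<\infty$ for almost every $z\in\operatorname{Res}(P)$.

It remains to exclude a density point $z$ of $\operatorname{Res}(P)$ with $|F_n(z)|=k$ along a subsequence. Refine the subsequence so that each position in the boundary walk is occupied either by a fixed disk or by disks shrinking to a point.

Suppose no disk is fixed, and let $t_n\to0$ be the largest diameter in the walk. The largest disk lies in $B(z,(k+1)t_n)$ and misses $\operatorname{Res}(P)$. This contradicts density.

Otherwise the chains of disks have a connected limit, which must be the union $K$ of the fixed disks. Let $U$ be the component of $\widehat{\mathbb C}\setminus K$ containing $z$. Every path in $U$ from $z$ eventually misses $\partial\Pi_{F_n(z)}$. Thus $U\subset\bigcap_n\Pi_{F_n(z)}$, and $U$ meets no disk. So $U$ is the interstice of a face of $G$, contradicting $z\in\operatorname{Res}(P)$. ∎

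**The Luo–Zhang theorem.** For a simple irreducible subdivision rule, the successive 1-skeleta form an exhaustion with faces of bounded size.

Acylindricity says that every diagonal of every non-external face is crossed by an ear. In a given face, choose one such ear for each diagonal. An ear joining the corners of a diagonal meets the chosen ear crossing that diagonal. So the indicator function of the chosen ears is a barrier for every diagonal of the face. The external face contains no ears.

Theorem 1 now gives existence, and Corollary 4 gives the isometry with $\operatorname{Teich}(\Pi_{F^{\rm ext}})$. For a simple spherical subdivision graph, the same argument gives existence and rigidity.

A cylindrical rule produces infinitely many internally disjoint paths of bounded length between two non-adjacent vertices [LZ, §4.2]. This violates the necessary condition in Corollary 2.
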